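\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\post}{\operatorname{post}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\BB}{\mathcal B}
\newcommand{\TT}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\VV}{\mathcal V}
\newcommand{\FF}{\mathcal F}
\newcommand{\Hol}{C^{0,\alpha}}
\newcommand{\pp}{\mathfrak p}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
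\newcommand{\vs}{\varsigma}
\newcommand{\nat}{^{\natural}}

\begin{document}

\title[Stable exponential error terms]{Prime orbit theorems for expanding Thurston maps: a necessary and sufficient condition for stable exponential error terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Z.~Li and T.~Zheng proved a Prime Orbit Theorem with an exponential error term for high iterates of an expanding Thurston map and strongly non-integrable potentials. We determine exactly which H\"older potentials have an exponential error term that persists, with a fixed saving in the exponent, under small perturbations. They are the potentials whose canonical cohomologous representative is rough on average, at every small scale, for every invariant measure close to equilibrium. This condition is weaker than strong non-integrability, and strictly so for H\"older exponents less than $1$. It is also equivalent to a locally uniform zero-free and pole-free strip for the dynamical zeta function. The result holds for the map itself, for all visual metrics and all exponents, and for the chordal metric if the map is rational. For $\alpha<1$ the exponential error term holds on an open dense set of $\alpha$-H\"older potentials, but fails for a generic little $\alpha$-H\"older potential.
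\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{History and motivations}

The periodic orbits of a hyperbolic system obey an analogue of the prime number theorem \cite{PP90}, and the size of the error is governed by the poles of a zeta function. D.~Dolgopyat \cite{Do98a} found how to bound transfer operators at high frequency, and M.~Pollicott and R.~Sharp \cite{PS98} turned such bounds into exponential error terms. In complex dynamics this was carried out for hyperbolic maps by F.~Naud \cite{Na05} and by H.~Oh and D.~Winter \cite{OW17}.

Z.~Li and T.~Zheng \cite{LZ18} (see also \cite{LZ24a,LZ24b,LZ24c}) treated expanding Thurston maps $f\colon S^2\to S^2$, which have critical points and need not be smooth. Their Theorem~1.7 gives an exponential error term for all sufficiently high iterates of $f$ if the potential is $\alpha$-H\"older in a visual metric and \emph{$\alpha$-strongly non-integrable}. This condition, modelled on \cite{Do00}, requires the temporal distance to oscillate as much as its regularity allows, at every point and every scale. The recent work \cite{LS25} relies on it as well.

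It is natural to ask what the right hypothesis is. Necessary and sufficient conditions are known for superpolynomial mixing of symbolic flows \cite{Do98b} and for exponential mixing of smooth three-dimensional Anosov flows \cite{TZ23}. For exponential error terms and H\"older potentials, the conditions that we know of are only sufficient. In this paper we find the weakest hypothesis under which the exponential error term is stable.

\subsection{Main results}

Let $f$ be an expanding Thurston map. A metric $\varrho$ on $S^2$ is \emph{admissible} if it is a visual metric for $f$, or if $f$ is rational and $\varrho$ is the chordal metric. Fix such a metric and $\alpha\in(0,1]$. Let $\Hol$ be the Banach space of real $\alpha$-H\"older functions on $(S^2,\varrho)$. A function $\phi$ is \emph{eventually positive} if $\sum_{j<n}\phi\circ f^j>0$ for all large $n$; this is an open condition. For such $\phi\in\Hol$, let $s_0(\phi)>0$ be the zero of the pressure function $s\mapsto P(-s\phi)$. Equivalently, $s_0(\phi)$ is the maximum of $h_\nu(f)/\int\phi\dd\nu$ over invariant probability measures $\nu$. Let $\pi_\phi(T)$ be the number of primitive periodic orbits $\gamma$ with $l_\phi(\gamma):=\sum_{x\in\gamma}\phi(x)\le T$, and put
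\[
\zeta_\phi(s):=\prod_\gamma\bigl(1-e^{-sl_\phi(\gamma)}\bigr)^{-1}\quad(\Re s>s_0(\phi)),\qquad \Li(y):=\int_2^y\frac{\dd u}{\log u}.
\]

Exactly one function $\phi\nat$ cohomologous to $\phi$ has the same sum, counted with multiplicity, over all fibers of $f$ (Lemma~\ref{lemNatural}). We measure the roughness of a function $g$ at the point $x$ and the scale $r$ by
\[
o_r(g,x):=\min\Bigl\{1,\ r^{-\alpha}\sup_{\varrho(x,y)<r}|g(x)-g(y)|\Bigr\}.
\]

\begin{definition}\label{defMNI}
An eventually positive $\phi\in\Hol$ satisfies the \emph{$\alpha$-mean non-integrability condition} if there is $\eps>0$ such that
\[
\int o_r(\phi\nat,x)\dd\nu(x)\ge\eps
\]
for all $r\in(0,\eps)$ and all invariant probability measures $\nu$ with $h_\nu(f)\ge(s_0(\phi)-\eps)\int\phi\dd\nu$.
\end{definition}

Let $s_\flat(\phi)$ be the supremum of $\limsup_k h_{\nu_k}(f)/\int\phi\dd\nu_k$ over all sequences of invariant probability measures for which $\int o_{r_k}(\phi\nat,\cdot)\dd\nu_k\to0$ with some $r_k\to0$ (and $0$ if there is no such sequence). The condition says that $s_\flat(\phi)<s_0(\phi)$.

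\begin{theorem}[Characterization of stable exponential error terms]\label{thmMain}
Let $f$ be an expanding Thurston map, $\varrho$ an admissible metric, $\alpha\in(0,1]$, and $\phi\in\Hol$ eventually positive. The following statements are equivalent.
\begin{enumerate}
\item[(i)] $\phi$ satisfies the $\alpha$-mean non-integrability condition.
\item[(ii)] There are $\delta,C>0$ and a neighborhood $U$ of $\phi$ in $\Hol$ such that
\[
\bigl|\pi_\psi(T)-\Li\bigl(e^{s_0(\psi)T}\bigr)\bigr|\le Ce^{(s_0(\psi)-\delta)T}\qquad\text{for all }\psi\in U,\ T\ge1.
\]
\item[(iii)] Statement {\rm(ii)} holds with $C$ allowed to depend on $\psi$.
\item[(iv)] There are $\theta\in(0,s_0(\phi))$ and a neighborhood $U$ of $\phi$ in $\Hol$ such that, for each $\psi\in U$, $\zeta_\psi$ extends to a non-vanishing holomorphic function on $\{\Re s>\theta,\ \Im s>1\}$.
\end{enumerate}
If $\varrho$ is a visual metric, then every $\theta$ as in {\rm(iv)} satisfies $\theta\ge s_\flat(\phi)$.
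\end{theorem}

No iterate of $f$ is taken, periodic critical points are allowed, and no growth bound is assumed in (iv). The first corollary shows that Theorem~\ref{thmMain} contains the exponential error term of \cite[Theorem~1.7]{LZ18}, now for $f$ itself, as expected in \cite[Remark~1.4]{LZ18}.

\begin{cor}\label{corSNI}
Let $\varrho$ be a visual metric. Every eventually positive $\alpha$-strongly non-integrable $\phi\in\Hol$ satisfies {\rm(i)--(iv)}. If $\alpha<1$, then there are positive potentials that satisfy {\rm(i)--(iv)}, are locally Lipschitz on a dense open set, and are not $\alpha$-strongly non-integrable.
\end{cor}

We say that $\phi$ \emph{has an exponential error term} if $\pi_\phi(T)=\Li(e^{s_0(\phi)T})+O(e^{(s_0(\phi)-\delta)T})$ for some $\delta>0$. The \emph{little H\"older space} $c^{0,\alpha}$ is the closure in $\Hol$ of the Lipschitz functions.

\begin{cor}[Genericity]\label{corGeneric}
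Let $\varrho$ be admissible and $\alpha<1$.
\begin{enumerate}
\item[(a)] The potentials satisfying {\rm(i)--(iv)} are open and dense among the eventually positive elements of $\Hol$.
\item[(b)] The potentials with an exponential error term are dense, but meager, among the eventually positive elements of $c^{0,\alpha}$.
\end{enumerate}
\end{cor}

For visual metrics, (a) also follows from Corollary~\ref{corSNI} and \cite[Theorem~A]{LZ24c}; that theorem does not cover the chordal metric. The next special case answers the question in \cite[Subsection~1.3~(viii)]{LZ18}, in a form that is stable under Lipschitz perturbations.

\begin{cor}\label{corC1}
Let $f$ be a postcritically finite rational map without periodic critical points, $\varrho$ the chordal metric, and $\alpha=1$. An eventually positive $C^1$ function satisfies {\rm(i)--(iv)} if and only if it is not cohomologous to a constant.
\end{cor}

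\begin{rem}
Theorem~\ref{thmMain} neither characterizes the individual potentials that have an exponential error term nor computes the best $\delta$. The neighborhood cannot be omitted from it. Indeed, by Corollary~\ref{corGeneric}~(b), no element of $c^{0,\alpha}$ satisfies (ii), although a dense set of them have an exponential error term.
\end{rem}

\subsection{Plan of the paper}

Sections~\ref{secNotation}--\ref{secAssumptions} contain the notation, the background, and the standing hypotheses. In Section~\ref{secMNI} we pass from Definition~\ref{defMNI} to a condition on the temporal distance. In Section~\ref{secDolgopyat} we show that this condition gives Dolgopyat's estimate. The cancellation mechanism is that of \cite{Do98a}. The use of a scale that depends on the point, and of non-integrability only on a set that orbits visit often, follows M.~Tsujii and Z.~Zhang \cite{TZ23}. In Section~\ref{secZeta} we compare periodic points with preimages, in the spirit of D.~Ruelle \cite{Ru90}, and count orbits as in \cite{PS98}. The comparison uses cutoff functions on the sphere, so that $f$ needs no Markov partition.

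The converse is proved in Section~\ref{secNecessity}. Where a potential is flat at a given scale, a small perturbation makes it almost lattice-valued. We damp the rest of the sphere by a complex perturbation, which turns the twisted sums over periodic points into sums of positive terms. Subharmonicity, used as in the classical theorems on separate analyticity, carries the hypothesis from real perturbations to these complex ones. Section~\ref{secExamples} proves the corollaries.

\section{Notation}\label{secNotation}

We write $S_nu:=\sum_{j<n}u\circ f^j$. Two functions are \emph{cohomologous} if their difference is $w\circ f-w$ with $w$ continuous. For real or complex $u$, $|u|_\alpha$ is the $\alpha$-H\"older seminorm for $\varrho$, and $\|u\|:=\|u\|_\infty+|u|_\alpha$. Balls, distances, and diameters refer to $\varrho$ unless we say otherwise. All measures are Borel probability measures. The letters $C$ and $c$ denote positive constants that may change from line to line. For continuous complex functions $W$ and $\Phi$ we put
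\[
Z_n[W]:=\sum_{x\in\Fix f^n}\ \prod_{j<n}W(f^jx),\qquad Z_n(\Phi):=Z_n[e^\Phi].
\]
Thus $\zeta_\psi(s)=\exp\sum_{n\ge1}Z_n(-s\psi)/n$ for $\Re s>s_0(\psi)$.

\section{Preliminaries}

\subsection{Thurston maps}

We refer to \cite{BM17} for the definitions. Let $d$ be a visual metric with expansion factor $\Lambda$; we take $d=\varrho$ if $\varrho$ is visual. By \cite[Theorem~15.1]{BM17} we can fix $m\ge1$ and a Jordan curve $\CC$ containing the postcritical set $\post f$ with $f^m(\CC)\subseteq\CC$. The \emph{$n$-tiles} are the closures of the components of $S^2\setminus f^{-n}(\CC)$. We use the following facts; see \cite[Propositions~5.16 and~8.4, Chapter~18]{BM17}, \cite[Lemmas~3.12 and~3.13]{Li18}, and \cite[Proposition~10.8, Corollary~11.5]{He01}.

\begin{enumerate}
\item[(T1)] There are $2(\deg f)^n$ $n$-tiles, and each $(n+m)$-tile lies in an $n$-tile. The preimage under $f^j$ of an $n$-tile $X$ is the union of $(\deg f)^j$ $(n+j)$-tiles, each mapped homeomorphically onto $X$. We call the inverses $\vs$ of these homeomorphisms the \emph{branches of $f^{-j}$ on $X$}. For $x\in X$, the points $\vs x$ list $f^{-j}(x)$ with multiplicity $\deg_{f^j}$.
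\item[(T2)] Every $n$-tile has $d$-diameter $\asymp\Lambda^{-n}$, and $d(\vs x,\vs y)\asymp\Lambda^{-j}d(x,y)$ for every branch $\vs$ of $f^{-j}$ on a tile.
\item[(T3)] For both $d$ and $\varrho$, the map $f$ is Lipschitz, and any two points lie in a continuum whose diameter is at most $C$ times their distance.
\item[(T4)] The identity between $d$ and $\varrho$ is quasisymmetric, and H\"older in both directions. In particular, for sets $A\subseteq B$, the ratio $\diam A/\diam B$ is bounded away from $0$ if the ratio of the $d$-diameters is, and is small if the latter is small.
\end{enumerate}

Fix $\beta\in(0,1]$ such that $\Hol$ embeds continuously in the space $\BB$ of complex $\beta$-H\"older functions for $d$. Fix $\tau<1$ such that $n$-tiles have diameter at most $C\tau^n$. In the visual case take $\beta=\alpha$ and $\tau=\Lambda^{-1}$.

\begin{lemma}\label{lemKoebe}
Let $\varrho$ be chordal, $\rho>0$ small, and $\varrho(x,\post f)\ge\rho$. Then every holomorphic branch of $f^{-j}$ on $B(x,\rho)$ is $C\tau^j/\rho$-Lipschitz on $B(x,\rho/2)$.
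\end{lemma}

\begin{proof}
The disk $B(x,\rho)$ lies in a $0$-flower. Its image under a branch therefore lies in a $j$-flower \cite[Chapter~5]{BM17}, and so in a union of $j$-tiles with a common vertex. Thus the image has diameter at most $C\tau^j$, and at most $1$ for all $j$ if $\rho$ is small. Apply Cauchy's estimate.
\end{proof}

\subsection{Thermodynamical formalism}

For $\Phi\in\BB$ let $\LL_\Phi u(x):=\sum_{f(y)=x}\deg_f(y)e^{\Phi(y)}u(y)$. For real $\Phi\in\BB$ the following facts are proved in \cite[Sections~5--7]{Li18}, \cite[Proposition~6.8]{Li15}, and \cite[Theorem~1.1]{Li16}.

\begin{enumerate}
\item[(P1)] There is a unique equilibrium state $\mu_\Phi$. It gives zero mass to each $f^{-n}(\CC)$, and $\mu_\Phi(Y)\asymp e^{S_n\Phi(y)-nP(\Phi)}$ for all $n$-tiles $Y$ and $y\in Y$. In particular it has full support.
\item[(P2)] There is a positive $H\in\BB$ with $\LL_\Phi H=e^{P(\Phi)}H$ such that $e^{-nP(\Phi)}\LL_\Phi^nu\to H\int u/H\dd\mu_\Phi$ uniformly, for each continuous $u$.
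\item[(P3)] For real $u\in\BB$, the derivative of $t\mapsto P(\Phi+tu)$ at $0$ is $\int u\dd\mu_\Phi$.
\item[(P4)] $\frac1n\log Z_n(\Phi)\to P(\Phi)$, and $f^n$ has at most $1+(\deg f)^n$ fixed points.
\end{enumerate}

\begin{lemma}\label{lemThermo}
Let $\Phi\in\BB$ be real with $P(\Phi)=0$, and put $\mu=\mu_\Phi$.
\begin{enumerate}
\item[(a)] If $\nu_k$ are invariant measures with $h_{\nu_k}(f)+\int\Phi\dd\nu_k\to0$, then $\nu_k\to\mu$ weakly.
\item[(b)] There is $a>0$ with $\mu\{x:\varrho(x,\CC)\le t\}\le Ct^a$ for all $t>0$.
\item[(c)] On $\BB$, the operator $\LL_\Phi$ has the simple eigenvalue $1$ and the rest of its spectrum in a smaller disk. If $\Theta\in\BB$ is real and not cohomologous to a constant, then $\LL_{\Phi+i\Theta}$ has spectral radius less than $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For real $u\in\BB$, the variational principle and (P3) give $\limsup_k t\int u\dd\nu_k\le P(\Phi+tu)=t\int u\dd\mu+o(t)$. Let $t\to0$ from both sides.

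(b) The compact set $K=\bigcup_{i<m}f^i(\CC)$ is forward invariant and $\mu$-null. Choose a nonzero Lipschitz function $\chi\ge0$ that vanishes within some distance $t_0>0$ of $K$. Since $\mu_{\Phi-\chi}$ has full support, $P(\Phi-\chi)<0$. Let $L>1$ be a Lipschitz constant of $f$. If $\varrho(x,\CC)\le t_0L^{-j}$, then $S_j\chi(x)=0$. The set of such $x$ has measure at most $\int e^{-S_j\chi}\dd\mu\le C\|\LL^j_{\Phi-\chi}1\|_\infty\le Ce^{jP(\Phi-\chi)}$.

(c) Write $\LL=\LL_{\Phi+i\Theta}$ for any real $\Theta\in\BB$. By (T1), (T2), and (P2),
\[
|\LL^nu(x)-\LL^nu(y)|\le\bigl(C\Lambda^{-\beta n}\|u\|_\BB+C_\Theta\|u\|_\infty\bigr)d(x,y)^\beta
\]
when $x,y$ lie in the same $0$-tile. Otherwise (T3) gives $z\in\CC$ with $d(x,z)+d(z,y)\le Cd(x,y)$, so the inequality holds for all $x,y$. Hence $\LL$ is power bounded and has essential spectral radius less than $1$ \cite{Hen93}. For $\Theta=0$ the claim now follows from (P2).

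Suppose that $\LL(Hu)=\lambda Hu$ with $|\lambda|=1$ and $u\ne0$. Then $|u|\le H^{-1}\LL_\Phi(H|u|)$, and both sides have the same $\mu$-integral. So they are equal, and $|u|$ is constant by (P2). Equality in the triangle inequality gives $e^{i\Theta}u=\lambda\,u\circ f$. As $S^2$ is simply connected, $u$ has a continuous argument, and so $\Theta$ is cohomologous to a constant.
\end{proof}

Let $\MM:=\LL_0/\deg f$ be the average over the fibers of $f$. The next construction is the familiar decomposition of M.~Gordin \cite{Go69}.

\begin{lemma}\label{lemNatural}
Let $\phi\in\Hol$ and $x_0\in S^2$. Then $v:=\sum_{j\ge1}(\MM^j\phi-\MM^j\phi(x_0))$ converges in $\BB$, and $\phi\nat:=\phi+v-v\circ f$ is the only function $g$ cohomologous to $\phi$ for which $\MM g$ is constant.
\end{lemma}

\begin{proof}
As in the previous proof, $|\MM^j\phi(x)-\MM^j\phi(y)|\le C\Lambda^{-\beta j}d(x,y)^\beta$, which gives the convergence. The function $\MM\phi\nat=\MM\phi+\MM v-v$ is constant. Suppose that $\MM(w\circ f-w)=w-\MM w$ is constant. Evaluating at a maximum and at a minimum of $w$ shows that the constant is $0$. Then $w=\MM^jw$ for all $j$, and $w$ is constant by (P2).
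\end{proof}

\subsection{Subharmonic functions}

Let $\Omega$ be a half-disk or an annulus, let $I$ be its diameter or one of its boundary circles, and let $\omega(z)$ be the harmonic measure of $I$ seen from $z$. If $F$ is holomorphic near $\overline\Omega$, then $\log|F(z)|$ is at most the average of $\log|F|$ against harmonic measure. In particular,
\begin{equation}\label{eqTwoConst}
|F(z)|\le\bigl(\sup\nolimits_I|F|\bigr)^{\omega(z)}\bigl(\sup\nolimits_\Omega|F|\bigr)^{1-\omega(z)}.
\end{equation}
With Fatou's lemma we get an asymptotic version, in which the bound on $I$ need not be uniform.

\begin{lemma}\label{lemTwoConst}
Let $F_n$ be holomorphic near $\overline\Omega$, and put $u(z)=\limsup_n\frac1n\log|F_n(z)|$. If $\sup_\Omega|F_n|\le Ce^{nM_1}$ and $u\le M_0$ on $I$, then $u\le\omega M_0+(1-\omega)M_1$ on $\Omega$.
\end{lemma}

\section{The Assumptions}\label{secAssumptions}

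From now on $f$, $\varrho$, $\alpha$, and $\phi$ are as in Theorem~\ref{thmMain}, and $d$, $m$, $\CC$, $\beta$, $\tau$ are as above. We put $s_0:=s_0(\phi)$, $\Phi_0:=-s_0\phi$, and $\mu:=\mu_{\Phi_0}$, and we let $H$ be the eigenfunction in (P2) for $\Phi_0$. Constants may depend on these data. For $\psi$ uniformly close to $\phi$, the integrals of $\psi$ against invariant measures lie between two fixed positive numbers, and $s_0(\psi)$ depends continuously on $\psi$. In particular, Definition~\ref{defMNI} fails exactly when there are $r_k\to0$ and invariant measures $\nu_k$ with
\begin{equation}\label{eqFlat}
h_{\nu_k}(f)+\int\Phi_0\dd\nu_k\to0\qquad\text{and}\qquad\int o_{r_k}(\phi\nat,\cdot)\dd\nu_k\to0.
\end{equation}

\section{Mean non-integrability}\label{secMNI}

In this section we show that Definition~\ref{defMNI} implies a lower bound for the temporal distance on a suitable family of tiles.

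\subsection{Temporal distance}

For a tile $X$, let $D_N(X)$ be the maximum of
\begin{equation}\label{eqTemporal}
|S_N\phi(\vs x)-S_N\phi(\vs y)-S_N\phi(\vs'x)+S_N\phi(\vs'y)|
\end{equation}
over $x,y\in X$ and branches $\vs,\vs'$ of $f^{-N}$ on $X$. The differences $D_{N+1}(X)-D_N(X)$ decay exponentially, so $D(X):=\lim_ND_N(X)$ exists. If $\phi$ is cohomologous to a constant, then $D\equiv0$.

\begin{lemma}\label{lemOsc}
Let $Y$ be an $n$-tile with $n\ge1$. Then $D(Y)\le D(f(Y))$, and the oscillation of $\phi\nat$ on $Y$ is at most $D(f(Y))$.
\end{lemma}

\begin{proof}
Let $\vs_0\colon f(Y)\to Y$ be the inverse of $f$. Composing with $\vs_0$ turns two branches on $Y$ into two branches on $f(Y)$ with the same value of \eqref{eqTemporal}. This proves the first claim. For $x,y\in f(Y)$, the number $v(x)-v(y)$ is the limit as $N\to\infty$ of the average of $S_N\phi(\vs x)-S_N\phi(\vs y)$ over all branches $\vs$ of $f^{-N}$ on $f(Y)$. The number $(\phi+v)(\vs_0x)-(\phi+v)(\vs_0y)$ is the limit of the same average over the branches that pass through $\vs_0$. The two limits differ by $\phi\nat(\vs_0x)-\phi\nat(\vs_0y)$.
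\end{proof}

\subsection{Cells and their sizes}

Put $F:=f^m$. A \emph{cell of generation $n$} is an $mn$-tile. Let $\Sigma$ be the set of nested sequences $(X_0,X_1,\dots)$ of cells of generations $0,1,\dots$, and let $\sigma(X_0,X_1,\dots):=(F(X_1),F(X_2),\dots)$. This is a mixing subshift of finite type. The map $\varpi\colon\Sigma\to S^2$, which sends a sequence to its intersection, satisfies $\varpi\circ\sigma=F\circ\varpi$ and is injective outside $\varpi^{-1}\bigl(\bigcup_jF^{-j}(\CC)\bigr)$ \cite[Subsection~3.4]{LZ18}. We identify a cell with its cylinder, which $\varpi$ maps onto it, and the branches of $F^{-j}$ with those of $\sigma^{-j}$. Put
\[
p:=\Bigl(\frac{e^{S_m\Phi_0}H}{H\circ F}\Bigr)\circ\varpi,\qquad p_j:=\prod_{i<j}p\circ\sigma^i,\qquad \TT u(x):=\sum_{\sigma y=x}p(y)u(y).
\]
Then $\TT1=1$. Let $\hat\mu$ be the equilibrium state of $\log p$, a Gibbs measure. By (T1) and (P2), $\varpi_*\hat\mu=\mu$.

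Put $\kappa:=\tau^{-\alpha m}>1$. We define the \emph{size} of a cell $X$ by
\[
\ell(X):=\sup\bigl\{\kappa^j(\diam\vs X)^\alpha: j\ge0,\ \vs\text{ a branch of }F^{-j}\text{ on }X\bigr\}.
\]
It is monotone under inclusion. In the visual case $\ell(X)\asymp(\diam X)^\alpha$.

\begin{lemma}\label{lemSize}
Let $X$ be a cell of generation $n$, and $\vs$ a branch of $F^{-j}$ on $X$.
\begin{enumerate}
\item[(a)] $\ell(X)\le C\kappa^{-n}$ and $\ell(\vs X)\le\kappa^{-j}\ell(X)$.
\item[(b)] If $Y\subseteq X$ has generation $n+M$, then $c_0^M\ell(X)\le\ell(Y)\le\epsilon_M\ell(X)$. Here $c_0>0$ is a constant and $\epsilon_M\to0$ as $M\to\infty$.
\item[(c)] Let $\rho>0$ be small. If $\diam X<\rho/2$ and $X$ contains a point at distance at least $\rho$ from $\post f$, then $\ell(X)\le C_\rho(\diam X)^\alpha$.
\item[(d)] For $\Theta\in\Hol$, the oscillation of $S_{mj}\Theta\circ\vs$ on $X$ is at most $C|\Theta|_\alpha\ell(X)$. The oscillations of $\log H$ and of $\log p_j\circ\vs$ on $X$ are at most $C\ell(X)$. Also $|D(X)-D_{mj}(X)|\le C\kappa^{-j}\ell(X)$.
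\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the definitions. For (b), the branches on $Y$ are the restrictions of those on $X$, and we apply (T2) and (T4) to each pair $\vs Y\subseteq\vs X$. Part (c) follows from (T2) or Lemma~\ref{lemKoebe}. For (d), we have $|S_m\Theta|_\alpha\le C|\Theta|_\alpha$ because $f$ is Lipschitz. So the oscillation of $S_m\Theta$ on an $i$-th preimage of $X$ is at most $C|\Theta|_\alpha\kappa^{-i}\ell(X)$, and we sum over $i$. The bound for $H$ follows since $H$ is a multiple of $\lim_j\LL_{\Phi_0}^{mj}1$.
\end{proof}

For small $t>0$ and $x=(X_0,X_1,\dots)\in\Sigma$, let $n_t(x)$ be the least $n$ with $\ell(X_n)\le t$. The cells $X_{n_t(x)}$ form a finite partition $\PP_t$ of $\Sigma$. Its members satisfy $c_0t<\ell(X)\le t$, and $n_t\le C\log(1/t)$. Put $N_j(x):=j+n_t(\sigma^jx)$.

\begin{lemma}\label{lemSpacing}
For each $M\ge1$ there is $q(M)$, independent of $t$, such that $N_{j+i}\ge N_j+M$ whenever $i\ge q(M)$. Moreover, $\nu\{x:\sigma^{n_t(x)}x\in A\}\le q(1)\,\nu(A)$ for each $\sigma$-invariant measure $\nu$ and each Borel set $A$.
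\end{lemma}

\begin{proof}
Choose $q(M)$ with $\kappa^{q(M)}c_0^{M+1}\ge1$. Put $n=n_t(\sigma^jx)$, and let $Y$ be the cell of generation $n+M$ containing $\sigma^jx$. If $q(M)\le i\le n+M$, then $\ell(F^iY)\ge\kappa^i\ell(Y)>t$, so $n_t(\sigma^{j+i}x)>n+M-i$. For $i>n+M$ the first claim is trivial. In particular, each integer equals $N_j(x)$ for at most $q(1)$ values of $j$. Thus $\sum_{j<L}1_A(\sigma^{N_j(x)}x)\le q(1)\sum_{i<L+\max n_t}1_A(\sigma^ix)$. Integrate, divide by $L$, and let $L\to\infty$.
\end{proof}

\subsection{A condition on the cells}

Let $G_{t,\eps}$ be the union of the cells $X\in\PP_t$ with $D(X)\ge\eps t$. The hypothesis that we use in the next two sections is the following.

\medskip
\noindent$(*)$\quad\emph{There is $\eps>0$ such that $\nu(G_{t,\eps})\ge\eps$ for all $t\in(0,\eps)$ and all $\sigma$-invariant measures $\nu$ with $h_\nu(\sigma)+\int\log p\dd\nu\ge-\eps$.}

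\begin{prop}\label{propStar}
The $\alpha$-mean non-integrability condition implies $(*)$.
\end{prop}

\begin{proof}
If $(*)$ fails, then there are $t_k\to0$ and $\sigma$-invariant measures $\nu_k$ with $h_{\nu_k}(\sigma)+\int\log p\dd\nu_k\to0$ and $\nu_k(G_{t_k,1/k})<1/k$. Entropy is upper semicontinuous on $\Sigma$, so $\nu_k\to\hat\mu$. The completely invariant set $\bigcup_j\sigma^{-j}(\varpi^{-1}\CC)$ is an increasing union. Its measure is therefore $\nu_k(\varpi^{-1}\CC)$, which tends to $0$. As $\varpi$ is injective outside this set, $h_{\varpi_*\nu_k}(F)\ge h_{\nu_k}(\sigma)-o(1)$. Hence the $f$-invariant measures $\bar\nu_k:=\frac1m\sum_{i<m}(f^i\circ\varpi)_*\nu_k$ satisfy $h_{\bar\nu_k}(f)+\int\Phi_0\dd\bar\nu_k\to0$.

Fix a small $\rho>0$, let $\CC_\rho$ be the closed $\rho$-neighborhood of $\CC$, and write $t=t_k$ with $k$ large. Call $x\in\Sigma$ \emph{regular} if neither $\varpi x$ nor $\varpi\sigma^{n_t(x)}x$ lies in $\CC_\rho$. By Lemma~\ref{lemSpacing}, the other points have $\nu_k$-measure at most $(1+q(1))\nu_k(\varpi^{-1}\CC_\rho)$.

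Let $x$ be regular and $x\in X\in\PP_t$. By Lemma~\ref{lemSize}~(c), $\diam X\ge c_\rho t^{1/\alpha}$. Since $F^{n_t(x)}$ maps $\partial X$ onto $\CC$, (T2) and (T4) give $\varrho(\varpi x,\partial X)\ge c_\rho\diam X$. So by (T3) there is $a_\rho>0$ with the following property for $r_k:=a_\rho t^{1/\alpha}$. If $f^j(w)=\varpi x$ with $1\le j\le m$, and $y\in B(w,r_k)$, then $w$ and $y$ lie in a continuum whose image under $f^j$ misses $\partial X$. They then lie in one tile $Y$ with $f^j(Y)=X$. Lemma~\ref{lemOsc} gives $o_{r_k}(\phi\nat,w)\le a_\rho^{-\alpha}D(X)/t$.

Apply this with $w=f^i(\varpi x')$, $x=\sigma x'$, and $j=m-i$, and integrate over $x'$. We obtain
\[
\limsup_k\int o_{r_k}(\phi\nat,\cdot)\dd\bar\nu_k\le(1+q(1))\,\mu(\CC_\rho).
\]
The right side tends to $0$ with $\rho$, so a diagonal sequence satisfies \eqref{eqFlat}.
\end{proof}

\section{The Dolgopyat cancellation estimate}\label{secDolgopyat}

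The aim of this section is the following bound. It is important later that the phase $\Theta$ need not be a multiple of $\phi$.

\begin{prop}\label{propDolgopyat}
Assume $(*)$. There are $\eps_1,b_0,A,c,C>0$ such that
\[
\|\LL^n_{\Phi_0+i\Theta}u\|_\infty\le C|b|^Ae^{-cn}\|u\|
\]
for all $n\ge0$, all $\alpha$-H\"older $u$, all real $b$ with $|b|\ge b_0$, and all $\Theta\in\Hol$ with $\|\Theta+b\phi\|\le\eps_1|b|$.
\end{prop}

\subsection{Majorants}

We take $\eps_1\le1$. For a branch $\vs$ of $\sigma^{-j}$ write $\vartheta_\vs:=S_{mj}\Theta\circ\varpi\circ\vs$. By Lemma~\ref{lemSize}~(d) there is a constant $C_1\ge1$ such that, with $t:=1/(C_1|b|)$,
\begin{equation}\label{eqPhase}
|\vartheta_\vs(x)-\vartheta_\vs(y)|\le\ell(X)/t\qquad\text{for all cells $X$ and $x,y\in X$.}
\end{equation}
Put $u_0:=(u/H)\circ\varpi$ and $u_j:=\TT(e^{iS_m\Theta\circ\varpi}u_{j-1})$, so that $u_j=(H^{-1}\LL^{mj}_{\Phi_0+i\Theta}u)\circ\varpi$. After dividing $u$ by $C\|u\|$, we may assume that $|u_0|\le1$ and that $u_0$ oscillates by at most $\ell(X)$ on each cell $X$.

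Let $\eta\in(0,1)$ and $M\ge1$, to be fixed below. A \emph{small cell} is a cell that lies exactly $M$ generations below a member of $\PP_t$. Put $K_0:=1$. For $j\ge1$ let $J_j$ be the union of the small cells on which $|u_j|^2\le(1-\eta)\TT K_{j-1}$, and put
\[
K_j:=(1-\eta1_{J_j})\,\TT K_{j-1}.
\]
By induction and the Cauchy--Schwarz inequality, $|u_j|^2\le K_j\le1$.

\begin{lemma}\label{lemRegular}
Put $B:=4\kappa/(\kappa-1)$. If $\eta$ and $t$ are small, then for every $M$, every $j$, and every cell $X$ with $\ell(X)\le t$,
\[
|u_j(x)-u_j(y)|\le B\,(\ell(X)/t)\,K_j(x)^{1/2}\qquad(x,y\in X).
\]
\end{lemma}

\begin{proof}
The case $j=0$ is clear. Let $\vs$ be a branch of $\sigma^{-1}$ on $X$. By \eqref{eqPhase} and Lemma~\ref{lemSize}~(d), the weights $p(\vs x)e^{i\vartheta_\vs(x)}$ and $p(\vs y)e^{i\vartheta_\vs(y)}$ differ by at most $2p(\vs x)\ell(X)/t$, and $p(\vs y)\le e^{Ct}p(\vs x)$. The induction hypothesis on $\vs X$ gives
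\[
|u_j(x)-u_j(y)|\le\Bigl(2+\frac{e^{Ct}B}{\kappa}\Bigr)\frac{\ell(X)}t\sum_\vs p(\vs x)K_{j-1}(\vs x)^{1/2}.
\]
The sum is at most $(\TT K_{j-1}(x))^{1/2}\le(1-\eta)^{-1/2}K_j(x)^{1/2}$. Since $2+B/\kappa=B-2$, the claim follows.
\end{proof}

\subsection{Cancellation argument}

Let $\eps$ be as in $(*)$, and put $G:=G_{t,\eps}$.

\begin{lemma}\label{lemCancel}
One can choose $k$, $\eps_1$, $\eta$, $M$, and $b_0$ so that for all $j\ge k$, every member of $\PP_t$ contained in $G$ contains a small cell of $J_j$.
\end{lemma}

\begin{proof}
Let $X\subseteq G$ belong to $\PP_t$. By Lemma~\ref{lemSize}~(d) there are $x,y\in X$ and branches $\vs_1,\vs_2$ of $\sigma^{-k}$ such that
\[
\Delta:=\vartheta_{\vs_1}(x)-\vartheta_{\vs_1}(y)-\vartheta_{\vs_2}(x)+\vartheta_{\vs_2}(y)
\]
satisfies $|\Delta|\ge|b|t(\eps-C\kappa^{-k}-C\eps_1)$. For $k$ large and $\eps_1$ small, this and \eqref{eqPhase} give
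\begin{equation}\label{eqDelta}
\eps/(2C_1)\le|\Delta|\le2.
\end{equation}

Write $w=u_{j-k}$, $K=K_{j-k}$, and $\widetilde K=\TT^kK$. For $z\in X$, summing over the branches of $\sigma^{-k}$,
\[
\widetilde K(z)-|u_j(z)|^2=\sum_\vs p_k(\vs z)\Bigl(\bigl|e^{i\vartheta_\vs(z)}w(\vs z)-u_j(z)\bigr|^2+K(\vs z)-|w(\vs z)|^2\Bigr).
\]
Let $\xi\in(0,1/10)$ and $\eta_0:=\xi^2\min p_k$. Suppose that $|u_j(z)|^2>(1-\eta_0)\widetilde K(z)$ for both $z=x$ and $z=y$. Then every bracket in the sum is at most $\xi^2\widetilde K(z)$. It follows that $|w(\vs z)|\ge(1-2\xi)\widetilde K(z)^{1/2}$, that $K(\vs z)\le4|w(\vs z)|^2$, and that
\[
\vartheta_\vs(z)+\arg w(\vs z)\equiv\arg u_j(z)+O(\xi)\pmod{2\pi}.
\]
Lemma~\ref{lemRegular} on $\vs X$ gives $|w(\vs x)-w(\vs y)|\le2B\kappa^{-k}|w(\vs x)|$. Hence $\Delta\equiv O(\xi+B\kappa^{-k})$ modulo $2\pi$, with an absolute implied constant. We fix $k$ so large and $\xi$ so small that this contradicts \eqref{eqDelta}. Then some $z\in\{x,y\}$ satisfies
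\[
|u_j(z)|^2\le(1-\eta_0)\widetilde K(z)\le(1-\eta_0)(1-\eta)^{-k}\,\TT K_{j-1}(z).
\]

Let $Y\subseteq X$ be the small cell containing $z$. We have $\TT K_{j-1}=\TT^j\bigl(\prod_{1\le i<j}(1-\eta1_{J_i})\circ\sigma^i\bigr)$. Every preimage cell of $X$ lies in a member of $\PP_t$, so every preimage cell of $Y$ lies in a small cell, where each $1_{J_i}$ is constant. By Lemma~\ref{lemSize}~(d), $\TT K_{j-1}$ therefore varies on $Y$ by a factor of at most $e^{Ct}$. With Lemma~\ref{lemRegular} we get, on all of $Y$,
\[
|u_j|\le e^{Ct}\Bigl(\sqrt{(1-\eta_0)(1-\eta)^{-k}}+B\epsilon_M\Bigr)(\TT K_{j-1})^{1/2}.
\]
For $\eta$ small, $M$ large, and $b_0$ large, the coefficient is at most $\sqrt{1-\eta}$. Then $Y\subseteq J_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propDolgopyat}]
Write $\mathbb E$ for integration against $\hat\mu$. Put $a_j:=(1-\eta1_{J_j})\circ\sigma^j$ and $g_j:=1_G\circ\sigma^j$. Then $\mathbb EK_N=\mathbb E\prod_{j=1}^Na_j$.

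Let $\FF_n$ be the algebra generated by the cells of generation $n$. Each $N_j$ is a stopping time, $g_j$ is $\FF_{N_j}$-measurable, and $a_j$ is $\FF_{N_j+M}$-measurable. Let $j\ge k$. By Lemma~\ref{lemCancel} and the Gibbs property, on $\{g_j=1\}$ the conditional probability given $\FF_{N_j}$ that $a_j=1-\eta$ is at least a constant $c_M>0$. Put $q=q(M)$, and choose $\lambda\in(0,1)$ with $e^{q\lambda}(1-\eta c_M)\le1$. Then
\[
\mathbb E\bigl((a_je^{\lambda g_j})^q\mid\FF_{N_j}\bigr)\le1.
\]
Since $N_{j+q}\ge N_j+M$, successive conditioning shows that the product of $(a_je^{\lambda g_j})^q$ over the $j\in[k,N]$ in one residue class modulo $q$ has mean at most $1$. H\"older's inequality gives $\mathbb E\prod_{j=k}^Na_je^{\lambda g_j}\le1$. By the Cauchy--Schwarz inequality and the invariance of $\hat\mu$,
\[
(\mathbb EK_N)^2\le\mathbb E\prod_{j=k}^Ne^{-\lambda g_j}=\mathbb E\,\TT_G^{N-k+1}1,\qquad\text{where }\TT_Gw:=\TT(e^{-\lambda1_G}w).
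\]

By $(*)$ and the variational principle, $\log p-\lambda1_G$ has pressure at most $-\lambda\eps$. Hence $\min\TT_G^n1\le e^{-\lambda\eps n}$. The function $1_G$ is constant on the cells of generation $\max n_t\le C\log|b|$. So $\TT_G^n1$ varies by a factor of at most $C|b|^C$ on each $0$-tile, and hence on $\Sigma$, because $\sigma$ is mixing. We conclude that $\mathbb E|u_N|^2\le\mathbb EK_N\le C|b|^Ce^{-cN}$.

By Lemma~\ref{lemRegular} and Lemma~\ref{lemSize}~(a), $u_N$ oscillates by at most $C|b|\kappa^{-N}$ on each cell of generation $N$. (If the cell has size greater than $t$, this follows from $|u_N|\le1$.) The Gibbs property now gives
\[
|u_{2N}|\le\TT^N|u_N|\le C\,\mathbb E|u_N|+C|b|\kappa^{-N}\le C|b|^Ae^{-cN}.
\]
This is the proposition for $n=2mN$. The other $n$ follow, since $\LL_{\Phi_0+i\Theta}$ is bounded in the supremum norm uniformly in $\Theta$.
\end{proof}

\section{Bounding the zeta function}\label{secZeta}

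In this section we show that $(*)$ implies statement (ii) of Theorem~\ref{thmMain}.

\subsection{Periodic points and preimages}

\begin{lemma}\label{lemTrace}
For each $\xi>0$ there are $c,C>0$ with the following property. For each $n$ there are finitely many Lipschitz functions $\chi_i$ and points $y_i$ with $\sum_i\|\chi_i\|\le Ce^{\xi n}$ such that, for all $\Theta\in\Hol$ and $u\in\BB$,
\begin{align}
\Bigl|Z_n(\Phi_0+i\Theta)-\sum\nolimits_i\LL^n_{\Phi_0+i\Theta}\chi_i(y_i)\Bigr|&\le C(1+\|\Theta\|)e^{-cn},\label{eqTrace}\\
\Bigl\|\LL^n_{\Phi_0}\bigl|u-\textstyle\sum_iu(y_i)\chi_i\bigr|\Bigr\|_\infty&\le C\|u\|_\BB\,e^{-cn}.\label{eqUnity}
\end{align}
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Let $L>1$ be a Lipschitz constant of $f$, and put $k=m\lfloor\xi'n\rfloor$ and $t=(2L)^{-k}$. We take $\xi'>0$ so small that $(\deg f)^k/t\le e^{\xi n}$ and that all $n$-tiles have diameter at most $t/(2(\deg f)^k)$. For each $k$-tile $X$ choose an interior point $y_X$, and put $\chi_X:=\min\{1,\varrho(\cdot,S^2\setminus X)/t\}$. These are the required points and functions.

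Call an $n$-tile $Y$ \emph{good} if some $\chi_X$ equals $1$ on $Y$, and \emph{bad} otherwise. By (T3), a bad tile lies within $Ct$ of $f^{-k}(\CC)$, so $f^k$ maps it to within $C2^{-k}$ of $\CC$. By Lemma~\ref{lemThermo}~(b) and (P1), the sum of $\mu(Y)$ over the bad tiles is at most $C2^{-ak}$. Also $e^{S_n\Phi_0}\le C\mu(Y)$ on each $n$-tile $Y$. Now \eqref{eqUnity} follows, since $|u-\sum_Xu(y_X)\chi_X|$ is at most $C\|u\|_\BB\Lambda^{-\beta k}$ on good tiles and at most $2\|u\|_\infty$ on bad ones.

Put $\Phi=\Phi_0+i\Theta$. We compare the contributions of an $n$-tile $Y$ to the two terms in \eqref{eqTrace}. By (T2), $Y$ contains at most one fixed point of $f^n$. By the choice of $\xi'$, $\sum_X\sup_Y\chi_X\le2$. So a bad tile contributes $O(\mu(Y))$ to each term.

Let $Y$ be good, with $\chi_X=1$ on $Y$. Since $m$ divides $k$, the interior of $X$ lies in the interior of a $0$-tile. If that $0$-tile is not $f^n(Y)$, then $Y$ contributes to neither term. Otherwise the branch $\vs\colon f^n(Y)\to Y$ is a contraction of $(X,d)$ into itself, and has a fixed point $x$. As $x\notin\CC$, it lies in no other $n$-tile. The contributions of $Y$ are then $e^{S_n\Phi(\vs x)}$ and $e^{S_n\Phi(\vs y_X)}$. By (T2) they differ by at most $C\mu(Y)(1+\|\Theta\|)\Lambda^{-\beta k}$. Summing over $Y$ gives \eqref{eqTrace}.
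\end{proof}

By Lemma~\ref{lemThermo}~(c) and analytic perturbation theory, for $\Phi$ in a complex neighborhood of $\Phi_0$ in $\BB$ we have
\begin{equation}\label{eqPerturb}
\LL_\Phi^nu=\lambda(\Phi)^ne_\Phi^*(u)\,e_\Phi+O(e^{-c_1n}\|u\|_\BB),\qquad e_\Phi^*(e_\Phi)=1.
\end{equation}
Here $c_1>0$, the eigenvalue $\lambda$ is holomorphic and equals $e^{P(\Phi)}$ for real $\Phi$, and $e_\Phi$ is close to $H$.

\begin{prop}\label{propZn}
Assume $(*)$. For every small $b_1>0$ there are $\eps_2,A,c,C>0$ and a neighborhood $U$ of $\phi$ such that for all $\psi\in U$ and all $s$ with $|\Re s-s_0|\le\eps_2$,
\begin{align*}
|Z_n(-s\psi)-\lambda(-s\psi)^n|&\le Ce^{-cn}&&\text{if }|\Im s|\le2b_1,\\
|Z_n(-s\psi)|&\le C(1+|\Im s|)^Ae^{-cn}&&\text{if }|\Im s|\ge b_1.
\end{align*}
\end{prop}

\begin{proof}
First let $\Phi=\Phi_0+i\Theta$ with $\Theta\in\Hol$ small. Use Lemma~\ref{lemTrace} with $\xi=c_1/2$, and put $w:=\sum_ie_\Phi(y_i)\chi_i-e_\Phi$. By \eqref{eqPerturb},
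\[
\sum\nolimits_i\LL^n_\Phi\chi_i(y_i)=\lambda(\Phi)^n(1+e_\Phi^*(w))+O(e^{-c_1n/2}).
\]
Also $\lambda(\Phi)^ne_\Phi^*(w)e_\Phi=\LL_\Phi^nw+O(e^{-c_1n/2})$, which is $O(e^{-cn})$ by \eqref{eqUnity}. Hence
\begin{equation}\label{eqLow}
Z_n(\Phi_0+i\Theta)-\lambda(\Phi_0+i\Theta)^n=O(e^{-cn}).
\end{equation}

Next, $(*)$ with $\nu=\hat\mu$ shows that $D\not\equiv0$, so $\phi$ is not cohomologous to a constant. By Lemma~\ref{lemThermo}~(c) and compactness, after decreasing $\eps_1$ the operators $\LL^n_{\Phi_0+i\Theta}$ have norm at most $Ce^{-cn}$ on $\BB$ when $b_1\le|b|\le b_0$ and $\|\Theta+b\phi\|\le\eps_1|b|$. Combine this and Proposition~\ref{propDolgopyat} with Lemma~\ref{lemTrace} for small $\xi$. With new constants we get
\begin{equation}\label{eqHigh}
|Z_n(\Phi_0+i\Theta)|\le C(1+|b|)^Ae^{-cn}\qquad\text{if }|b|\ge b_1\text{ and }\|\Theta+b\phi\|\le\eps_1|b|.
\end{equation}

It remains to move the real part of the potential. Put $b=\Im s$ and write $-s\psi=\Phi_0-ib\psi+x\Psi$, where $\Psi\in\Hol$, $\|\Psi\|=1$, and $x\ge0$. The number $x$ is as small as we like if $U$ and $\eps_2$ are small. Fix a small $z_0\le\eps_1b_1/2$, and consider the potentials $\Phi_0-ib\psi+z\Psi$ on the half-disk $|z|\le z_0$, $\Re z\ge0$. On its diameter, \eqref{eqLow} applies if $|b|\le2b_1$, and \eqref{eqHigh} applies if $|b|\ge b_1$. On the whole half-disk the respective functions of $z$ are holomorphic and $O(e^{Cn})$. The harmonic measure of the diameter seen from $x$ tends to $1$ as $x\to0$. So \eqref{eqTwoConst} gives both bounds, with $c/2$ in place of $c$.
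\end{proof}

\subsection{Counting orbits}

\begin{prop}\label{propCount}
Condition $(*)$ implies statement {\rm(ii)} of Theorem~\ref{thmMain}.
\end{prop}

\begin{proof}
By (P3), $1-\lambda(-s\phi)$ has a simple zero at $s_0$. Choose $b_1$ so small that it has no other zero in the disk $|s-s_0|\le3b_1$, and take $\eps_2<\min\{b_1,s_0\}$. For $\psi$ near $\phi$, Rouch\'e's theorem shows that $s_1:=s_0(\psi)$ is the only zero of $1-\lambda(-s\psi)$ in this disk, and that it is simple. We may assume that $|s_1-s_0|<\eps_2/4$.

By Proposition~\ref{propZn}, $\zeta_\psi$ extends to the strip $|\Re s-s_0|<\eps_2$. For $|\Im s|\ge b_1$ its logarithm is $O((1+|\Im s|)^A)$. For $|\Im s|\le2b_1$ it is $(1-\lambda(-s\psi))^{-1}$ times the exponential of a bounded holomorphic function. By Cauchy's estimate, $-\zeta_\psi'/\zeta_\psi-1/(s-s_1)$ is holomorphic and $O((1+|\Im s|)^A)$ on $|\Re s-s_0|\le\eps_2/2$. We may take $A\ge1$. All the bounds here and below are uniform in $\psi$.

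Let $N(T)$ be the sum of $l_\psi(\gamma)$ over the pairs $(\gamma,j)$ with $j\ge1$ and $jl_\psi(\gamma)\le T$. Its Laplace transform is $-\zeta_\psi'(s)/(s\zeta_\psi(s))$. Let $\chi\ge0$ be smooth, supported in $[0,1]$, and of integral $1$, with Laplace transform $\hat\chi$. For $\epsilon\in(0,1)$ put $N_\epsilon(T):=\int N(T-\epsilon y)\chi(y)\dd y$. On the strip, $|\hat\chi(\epsilon s)|\le C(1+\epsilon|\Im s|)^{-A-1}$. Inverting the Laplace transform and moving the contour to $\Re s=s_0-\eps_2/2$, we get
\[
N_\epsilon(T)=\hat\chi(\epsilon s_1)e^{s_1T}/s_1+O\bigl(\epsilon^{-A}e^{(s_1-\eps_2/4)T}\bigr).
\]
Now $N_\epsilon(T)\le N(T)\le N_\epsilon(T+\epsilon)$ and $\hat\chi(\epsilon s_1)=1+O(\epsilon)$. Taking $\epsilon=e^{-\delta T}$ with $\delta=\eps_2/(4A+4)$ gives $N(T)=e^{s_1T}/s_1+O(e^{(s_1-\delta)T})$. The pairs with $j\ge2$ contribute $O(Te^{s_1T/2})$. Partial summation gives (ii).
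\end{proof}

\section{Necessity of mean non-integrability}\label{secNecessity}

In this section we complete the proof of Theorem~\ref{thmMain}. We begin with a standard observation.

\begin{lemma}\label{lemMellin}
Let $\psi\in\Hol$ be eventually positive, $s_1=s_0(\psi)$, and $0<\delta<s_1/2$. If $\pi_\psi(T)=\Li(e^{s_1T})+O(e^{(s_1-\delta)T})$, then $\zeta_\psi$ extends to a non-vanishing holomorphic function on $\{\Re s>s_1-\delta,\ \Im s>0\}$.
\end{lemma}

\begin{proof}
Up to a function holomorphic on $\Re s>s_1/2$, $\log\zeta_\psi(s)$ equals $\sum_\gamma e^{-sl_\psi(\gamma)}=s\int_0^\infty\pi_\psi(T)e^{-sT}\dd T$. Up to a function holomorphic on $\Re s>s_1-\delta$, this equals $\int_1^\infty e^{(s_1-s)T}T^{-1}\dd T$. The last function continues to the upper half-plane.
\end{proof}

Let $\VV$ be either $\Hol$ or its subspace of Lipschitz functions, in both cases with the norm $\|\cdot\|$. In Subsections~\ref{subComplex} and~\ref{subLattice} we assume the following.

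\medskip
\noindent(H)\quad\emph{We have $\phi\in\VV$, and there are $\theta,\eps_0>0$ such that each $\psi\in\VV$ with $\|\psi-\phi\|<2\eps_0$ is eventually positive and $\zeta_\psi$ extends to a non-vanishing holomorphic function on $\{\Re s>\theta,\ \Im s>1\}$.}
\medskip

After decreasing $\eps_0$, there is $a_0>0$ such that $S_n\psi\ge a_0n$ on $\Fix f^n$ for all these $\psi$. Fix $\theta'>\theta$, and put
\[
\pp(W):=\limsup_n\tfrac1n\log|Z_n[W]|,\qquad C_*:=\log\deg f+\theta'(\|\phi\|+\eps_0).
\]
By (P4), $|Z_n[W]|\le2e^{nC_*}$ whenever $|W|\le e^{\theta'(\|\phi\|+\eps_0)}$.

\subsection{From real to complex perturbations}\label{subComplex}

We first use constant perturbations to separate the periods.

\begin{lemma}\label{lemN1}
There is $b_0$ such that $\pp(e^{-(\theta'+ib)\psi})\le0$ for all $b\ge b_0$ and all $\psi\in\VV$ with $\|\psi-\phi\|<\eps_0$.
\end{lemma}

\begin{proof}
Choose $x_1>\theta'+1$ with $a_0(x_1-1)\ge\log\deg f+9$. Let $b>\max\{x_1+2,4/\eps_0\}$ and $s_1=x_1+ib$. For $|s-s_1|\le1$ and $|z|\le4$ we have $|sz/b|\le8$. So the series
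\[
\mathcal G(s,z):=\sum_{n\ge1}\frac1nZ_n(-s\psi)\,e^{-nsz/b}
\]
converges there, and $|\mathcal G|\le2$. Write $\mathcal G(s,z)=\sum_j\mathcal G_j(z)(s-s_1)^j$. Then $|\mathcal G_j|\le2$ for $|z|\le4$. For real $z$ we have $\mathcal G(\cdot,z)=\log\zeta_{\psi+z/b}$, so (H) gives $\limsup_j|\mathcal G_j(z)|^{1/j}\le1/(x_1-\theta)$.

Fix $R\in(x_1-\theta',x_1-\theta)$. Apply Lemma~\ref{lemTwoConst} to the upper and lower halves of the disk $|z|<4$. It gives a complex neighborhood $\Omega$ of $[-\pi,\pi]$, independent of $b$ and $\psi$, on which $\limsup_j|\mathcal G_j|^{1/j}\le1/R$. By Hartogs' lemma \cite[Theorem~1.6.13]{Ho90} this holds uniformly on compact subsets of $\Omega$. Thus $\mathcal G$ extends holomorphically to $\{|s-s_1|<R\}\times\Omega$.

For $|s-s_1|<R$ and $y\in[-\pi,\pi]$ we have $|iby/s-y|\le2\pi x_1/(b-x_1)$. So $iby/s\in\Omega$ if $b$ is large. The identity
\[
\frac1nZ_n(-s\psi)=\frac1{2\pi}\int_{-\pi}^{\pi}\mathcal G(s,iby/s)\,e^{iny}\dd y
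\]
holds near $s_1$, and therefore for $|s-s_1|<R$. At $s=\theta'+ib$ the right side is bounded in $n$.
\end{proof}

In the next two lemmas, $b$ is large, $s=\theta'+ib$, and $\psi\in\VV$ satisfies $\|\psi-\phi\|<\eps_0/2$. The lower bound on $b$ depends only on $\phi$, $\theta$, $\theta'$, and $\eps_0$.

\begin{lemma}\label{lemN2}
For each $\eta>0$ there is $\eps_\eta\in(0,1)$ such that $\pp(e^{-s\psi-\Gamma})\le\eta$ for all $\Gamma\in\VV+i\VV$ with $|\Im\Gamma|\le\Re\Gamma$ and $\|\Gamma\|\le\eps_\eta b$.
\end{lemma}

\begin{proof}
Let $R$ be large, and put $\eps_\eta=\eps_0/(8R)$. The functions $\Gamma_\pm:=(\Re\Gamma\pm\Im\Gamma)/2$ are non-negative, and $\Gamma=(1+i)\Gamma_++(1-i)\Gamma_-$. For $z_+,z_-$ in the half-disk $|z|\le R$, $\Im z\le0$, put
\[
W_{z_+,z_-}:=\exp\bigl(-s\bigl(\psi+(z_+\Gamma_++z_-\Gamma_-)/b\bigr)\bigr).
\]
Since $\Re(sz_\pm)\ge-\theta'R$, we have $|W_{z_+,z_-}|\le e^{\theta'(\|\phi\|+\eps_0)}$. If $z_+$ and $z_-$ are real, then $\pp(W_{z_+,z_-})\le0$ by Lemma~\ref{lemN1}. The weight $e^{-s\psi-\Gamma}$ corresponds to $z_\pm=(1\pm i)b/s$. These points are close to $\pm1-i$, and the diameter has harmonic measure $1-O(1/R)$ from each of them. Applying Lemma~\ref{lemTwoConst} in $z_+$ and then in $z_-$ gives $\pp(e^{-s\psi-\Gamma})\le CC_*/R$, which is at most $\eta$ for large $R$.
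\end{proof}

Next we multiply by a unimodular function $E$. It may wind around the origin, so it need not be the exponential of a small perturbation.

\begin{lemma}\label{lemN3}
Let $0<\eta<C_*$ and $B\ge1$, and put $A:=(12B/\eps_\eta)^{C_*/\eta}$. Let $E\in\VV+i\VV$ and $\Gamma\in\VV$ satisfy
\[
|E|\equiv1,\qquad|E|_\alpha\le Bb,\qquad\|\Gamma\|\le\eps_\eta b/2,\qquad\Gamma\ge\log(1+A|E-1|).
\]
Then $\pp(e^{-s\psi-\Gamma}E)\le2\eta$.
\end{lemma}

\begin{proof}
Put $W_z:=e^{-s\psi-\Gamma}(1+z(E-1))$ and $t_0:=\eps_\eta/(12B)$. For $|z|\le A$ we have $|W_z|\le e^{\theta'\|\psi\|_\infty}$. For $|z|=t_0$ the function $L_z:=\log(1+z(E-1))$ satisfies
\[
|L_z|\le|E-1|/6\le\Gamma/3,\qquad\|L_z\|\le2t_0(2+Bb)\le\eps_\eta b/2.
\]
So Lemma~\ref{lemN2} applies to $\Gamma-L_z$, and $\pp(W_z)\le\eta$. In the annulus $t_0<|z|<A$, the outer circle has harmonic measure $\log(1/t_0)/\log(A/t_0)\le\eta/C_*$ from the point $1$. Lemma~\ref{lemTwoConst} gives $\pp(W_1)\le2\eta$.
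\end{proof}

\subsection{Almost lattice-valued perturbations}\label{subLattice}

\begin{prop}\label{propFlat}
Assume {\rm(H)}, and let $\theta'>\theta$ and $\eta\in(0,C_*)$. There is $\Xi>0$ with the following property. Let $g\in\VV$ be cohomologous to $\phi$, let $\nu_k$ be invariant measures, let $r_k\to0$, and let $G_k$ be Borel sets with $\sup_{G_k}o_{r_k}(g,\cdot)\to0$. Then
\[
\limsup_k\Bigl(h_{\nu_k}(f)-\theta'\int\phi\dd\nu_k-\Xi\log(2+|g|_\alpha)\,\nu_k(S^2\setminus G_k)\Bigr)\le2\eta.
\]
\end{prop}

\begin{proof}
Put $B:=1+|g|_\alpha$, and let $A$ be as in Lemma~\ref{lemN3}. Then $\log(1+11A)\le\Xi\log(2+|g|_\alpha)$ with $\Xi$ independent of $g$. We take $k$ large and drop it from the notation. Choose $\epsilon=\epsilon_k>0$ tending to $0$ with $o_r(g,\cdot)\le\epsilon^4$ on $G$, and put $b:=\epsilon^{-2}r^{-\alpha}$. Then $b\to\infty$, and
\begin{equation}\label{eqSlow}
|bg(x)-bg(y)|\le\epsilon^2\qquad\text{for }x\in G,\ \varrho(x,y)<r.
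\end{equation}

By Fubini's theorem there is $t\in[0,2\pi)$ such that the set where $-bg$ is within $\epsilon$ of $t+2\pi\mathbb Z$ has $\nu$-measure at most $\epsilon$. Let $G'$ be $G$ with this set removed. For $x\in G'$ let $Q_0(x)\in(t+\epsilon,t+2\pi-\epsilon)$ be congruent to $-bg(x)$ modulo $2\pi$. By \eqref{eqSlow}, $|Q_0(x)-Q_0(y)|\le\epsilon^2$ for $x,y\in G'$ with $\varrho(x,y)<r$. Define on $S^2$, with $\inf\emptyset=\infty$,
\[
Q(x):=\min\Bigl\{t+2\pi,\ \inf_{y\in G'}\bigl(Q_0(y)+2\pi\varrho(x,y)/r\bigr)\Bigr\}.
\]
This function is $2\pi/r$-Lipschitz, takes values in $[t,t+2\pi]$, and satisfies $|Q-Q_0|\le\epsilon^2$ on $G'$. In particular $|Q|_\alpha\le2\pi r^{-\alpha}=2\pi\epsilon^2b$. Put
\[
\psi:=\phi+Q/b,\qquad E:=e^{i(bg+Q)}.
\]
Then $\|\psi-\phi\|\to0$ and $|E|_\alpha\le Bb$.

Within distance less than $\epsilon r$ of $G'$ we have $|E-1|\le2\epsilon^2+2\pi\epsilon\le9\epsilon$. So the Lipschitz function
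\[
\Gamma:=\log\Bigl(1+A\bigl(9\epsilon+2\min\{1,\varrho(\cdot,G')/(\epsilon r)\}\bigr)\Bigr)
\]
satisfies $\Gamma\ge\log(1+A|E-1|)$ everywhere. Moreover, $\Gamma\le\log(1+11A)$ and $|\Gamma|_\alpha\le2A(\epsilon r)^{-\alpha}\le2A\epsilon b$, so $\|\Gamma\|=o(b)$. Thus Lemma~\ref{lemN3} applies for large $k$.

With $s=\theta'+ib$ we have $e^{-s\psi-\Gamma}E=e^{-\theta'\psi-\Gamma}e^{ib(g-\phi)}$, and $g-\phi$ sums to zero on every periodic orbit. By (P4) and the variational principle,
\[
h_\nu(f)-\theta'\int\psi\dd\nu-\int\Gamma\dd\nu\le P(-\theta'\psi-\Gamma)=\pp(e^{-s\psi-\Gamma}E)\le2\eta.
\]
Finally, $\int\Gamma\dd\nu\le9A\epsilon+\log(1+11A)\bigl(\nu(S^2\setminus G)+\epsilon\bigr)$. Let $k\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmMain}}

Propositions~\ref{propStar} and~\ref{propCount} show that (i) implies (ii), which clearly implies (iii). By Lemma~\ref{lemMellin} and the continuity of $s_0(\cdot)$, (iii) implies (iv).

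Assume (iv), so that (H) holds with $\VV=\Hol$. Let $\nu_k$ be invariant measures and $r_k\to0$, with $\int o_{r_k}(\phi\nat,\cdot)\dd\nu_k\to0$. By Markov's inequality there are sets $G_k$ with $\nu_k(G_k)\to1$ and $\sup_{G_k}o_{r_k}(\phi\nat,\cdot)\to0$.

If $\varrho$ is visual, then $\phi\nat\in\Hol$ by Lemma~\ref{lemNatural}. Apply Proposition~\ref{propFlat} with $g=\phi\nat$, and let $\eta\to0$ and $\theta'\to\theta$. This gives $s_\flat(\phi)\le\theta<s_0$, which proves (i) and the last assertion of the theorem.

Let $\varrho$ be chordal. Suppose that (i) fails, and take $\nu_k$ as in \eqref{eqFlat}. Then $\nu_k\to\mu$ by Lemma~\ref{lemThermo}~(a). For small $\rho$, let $\chi_\rho\colon S^2\to[0,1]$ be a $1/\rho$-Lipschitz function that vanishes within distance $\rho$ of $\post f$ and equals $1$ beyond distance $2\rho$. The function $v$ of Lemma~\ref{lemNatural} is bounded. By Lemma~\ref{lemKoebe}, its $\alpha$-H\"older seminorm on $B(x,\rho/2)$ is at most $C\rho^{-\alpha}$ if $\varrho(x,\post f)\ge\rho$. Hence
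\[
g_\rho:=\phi+\chi_\rho v-(\chi_\rho v)\circ f\qquad\text{satisfies}\qquad|g_\rho|_\alpha\le C/\rho.
\]
Let $K_\rho$ be the closed set of points $x$ such that $x$ or $f(x)$ lies within $3\rho$ of $\post f$. For large $k$, $o_{r_k}(g_\rho,\cdot)=o_{r_k}(\phi\nat,\cdot)$ outside $K_\rho$. By Lemma~\ref{lemThermo}~(b), $\limsup_k\nu_k(K_\rho)\le\mu(K_\rho)\le C\rho^a$. Fix $\theta'\in(\theta,s_0)$, and apply Proposition~\ref{propFlat} to $g_\rho$ and the sets $G_k\setminus K_\rho$. We obtain
\[
(s_0-\theta')\int\phi\dd\mu\le2\eta+C\,\Xi\,\rho^a\log(2+C/\rho).
\]
Letting $\rho\to0$ and then $\eta\to0$ gives a contradiction. \qed

\section{Examples and genericity}\label{secExamples}

We now prove the corollaries. By \eqref{eqFlat}, Lemma~\ref{lemThermo}~(a), and (P1), we have the following local test.

\begin{lemma}\label{lemLocal}
If $o_r(\phi\nat,x)\ge c>0$ for all small $r$ and all $x$ in some nonempty open set, then $\phi$ satisfies the $\alpha$-mean non-integrability condition.
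\end{lemma}

\subsection{Rational maps and smooth potentials}

\begin{proof}[Proof of Corollary~\ref{corC1}]
By Lemma~\ref{lemKoebe}, the series for $v$ converges locally in $C^1$ outside $\post f$. So $\phi\nat$ is $C^1$ outside the finite set $f^{-1}(\post f)$. If $\phi$ is not cohomologous to a constant, then $\phi\nat$ has a nonzero gradient somewhere, and Lemma~\ref{lemLocal} applies. Otherwise $\phi\nat$ is constant, and Definition~\ref{defMNI} fails.
\end{proof}

\subsection{Rough perturbations}\label{subRough}

Let $\alpha<1$. Let $V$ and $V'$ be the interiors of two distinct $1$-tiles with the same image, and let $\iota\colon V'\to V$ be the homeomorphism with $f\circ\iota=f$. It is locally Lipschitz. Fix a closed ball $V_0\subseteq V$ and a compact neighborhood $V_1\subseteq V$ of $V_0$. For $w\in\Hol$ supported in $V_1$, let $\hat w$ equal $w$ on $V$, $-w\circ\iota$ on $V'$, and $0$ elsewhere. Then $\|\hat w\|\le C\|w\|$ and $\MM\hat w=0$. Hence $(\phi+\hat w)\nat=\phi\nat+w$ on $V$.

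Fix $R$ with $R^\alpha\ge5$, and put $r_j=R^{-j}$. We use only large $j$. Let $A_j$ be a maximal $2r_j$-separated subset of $V_0$. For $z\in A_j$ choose $z'$ with $\varrho(z,z')=r_j$, and define the bump
\[
w_{j,z}:=r_j^\alpha\max\{0,1-\varrho(\cdot,z)/r_j\}.
\]
For fixed $j$ these bumps are nonzero on disjoint sets, and they vanish at all the points $z'$. Given $\epsilon>0$, let $w$ be the sum of $\pm\epsilon w_{j,z}$ over any collection of pairs $(j,z)$. Since $\alpha<1$,
\[
|w(x)-w(y)|\le2\epsilon\sum\nolimits_j\min\{r_j^\alpha,r_j^{\alpha-1}\varrho(x,y)\}\le C\epsilon\varrho(x,y)^\alpha,
\]
and so $\|w\|\le C\epsilon$. Given a function $g$, we choose the signs in order of increasing $j$. We do this so that $g$ plus the terms up to index $j$ takes values at $z$ and $z'$ that differ by at least $\epsilon r_j^\alpha$, for each pair $(j,z)$ in the collection. The later terms change this difference by at most $\epsilon r_j^\alpha/2$.

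Now let $x\in V_0$ and $3r_j<r\le3Rr_j$, and take $z\in A_j$ with $\varrho(x,z)<2r_j$. Then $z,z'\in B(x,r)$. If $(j,z)$ belongs to the collection, we conclude that
\begin{equation}\label{eqRough}
o_r(g+w,x)\ge\min\{1,\tfrac14\epsilon(3R)^{-\alpha}\}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{corGeneric}]
(a) Statement (ii) of Theorem~\ref{thmMain} is an open condition. For density, use all the pairs $(j,z)$ and $g=\phi\nat$. By \eqref{eqRough} and Lemma~\ref{lemLocal}, $\phi+\hat w$ satisfies (i), and $\|\hat w\|\le C\epsilon$.

(b) For $\alpha<\alpha'<1$, the space $C^{0,\alpha'}$ embeds continuously and densely in $c^{0,\alpha}$. So density follows from (a) with exponent $\alpha'$.

Let $\mathcal A_j$ be the set of eventually positive $\psi\in c^{0,\alpha}$ with $|\pi_\psi(T)-\Li(e^{s_0(\psi)T})|\le je^{(s_0(\psi)-1/j)T}$ for all $T\ge1$. These sets cover the potentials that have an exponential error term. They are relatively closed: if $\psi_i\to\psi$, then $\pi_{\psi_i}(T)\to\pi_\psi(T)$ outside a discrete set of $T$, and $\pi_\psi$ is right-continuous. Suppose that $\mathcal A_j$ has an interior point $\phi$, which we may take to be Lipschitz. By Lemma~\ref{lemMellin}, (H) holds for the space $\VV$ of Lipschitz functions and some $\theta<s_0(\phi)$. Since $o_r(\phi,\cdot)\le Cr^{1-\alpha}$, Proposition~\ref{propFlat} applies with $g=\phi$, $G_k=S^2$, and $\nu_k=\mu$. It gives $s_0(\phi)\le\theta$, a contradiction.
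\end{proof}

\subsection{Strongly non-integrable potentials}

\begin{proof}[Proof of Corollary~\ref{corSNI}]
Let $\phi$ be $\alpha$-strongly non-integrable. By \cite[Definition~9.1 and Lemma~9.2]{LZ18}, applied to $F$ and $\CC$, there are two cells $Y_1,Y_2$ of some generation $M_0$, mapped by $F^{M_0}$ onto the two $0$-tiles, such that $D(Y)\ge c(\diam Y)^\alpha$ for every cell $Y$ inside $Y_1$ or $Y_2$. Every cell $X$ is the image under $F^{M_0}$ of such a $Y$. By Lemma~\ref{lemOsc} and (T2),
\begin{equation}\label{eqSNI}
D(X)\ge c\,(\diam X)^\alpha\qquad\text{for every cell }X.
\end{equation}
So $G_{t,\eps}=\Sigma$ for small $\eps$, and $(*)$ holds. Proposition~\ref{propCount} gives (ii).

Now let $\alpha<1$, and let $\mu_0$ be the measure of maximal entropy. Choose a closed neighborhood $K$ of $\post f$ with $2\mu_0(K)<\mu_0(\operatorname{int}V_0)$. By Lemma~\ref{lemThermo}~(a) for a constant potential, there is $c_2>0$ such that $\nu(V_0)-2\nu(K)\ge c_2$ for every invariant $\nu$ with $h_\nu(f)\ge\log\deg f-c_2$.

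Let $y_1,y_2,\dots$ list the iterated preimages of a periodic point $y_*\in\post f$; they form a dense set. Choose $R_i>0$ so small that each point of $B(y_i,4R_i)$ spends more than half of some initial segment of its orbit in $K$. By the maximal ergodic theorem, the set $O:=\bigcup_iB(y_i,4R_i)$ satisfies $\nu(O)\le2\nu(K)$ for every invariant $\nu$.

Carry out the construction of Subsection~\ref{subRough} with $g=0$. Omit the pairs $(j,z)$ for which $r_j\le R_i$ and $\varrho(z,y_i)\le2R_i$ for some $i$. Put $\phi:=1+\hat w$, so that $\phi\nat=\phi$. Then \eqref{eqRough} holds for all $x\in V_0\setminus O$ and all small $r$. If $\epsilon$ is small, then $\phi$ is uniformly close to $1$. Measures $\nu_k$ satisfying the first limit in \eqref{eqFlat} then eventually have entropy at least $\log\deg f-c_2$, and so $\nu_k(V_0\setminus O)\ge c_2$. Thus the second limit in \eqref{eqFlat} is impossible, and $\phi$ satisfies (i).

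On $B(y_i,R_i)$ only finitely many of the bumps used are nonzero, and $\iota$ preserves the set of the $y_i$. So $\phi$ is Lipschitz near each $y_i$. Let $X$ run through cells that shrink to $y_*$. For fixed $j$ we then have $D_{mj}(X)=O(\diam X)$. By Lemma~\ref{lemSize}~(d), $\limsup D(X)/(\diam X)^\alpha\le C\kappa^{-j}$ for every $j$. So \eqref{eqSNI} fails, and $\phi$ is not $\alpha$-strongly non-integrable.
\end{proof}

\end{document}
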